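\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\id}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{The Optimal Continuity Bound for Mutual Information via Maximal Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the largest possible difference of the mutual informations of two joint distributions within total variation distance $\eps$, for every $\eps$ and all finite alphabets. If the smaller alphabet has $d$ letters and $\eps\le 1-1/\sqrt d$, the difference is at most $2h(\eps)+2\eps\log(\sqrt d-1)$, where $h$ is the binary entropy function. This value is attained when $d$ is a perfect square, and an explicit formula is obtained for the other values of $d$. The derivation rests on maximal coupling, and it extends to the Holevo quantity. For general bipartite quantum states, the bound $2h(\eps)+2\eps\log(d-1)$ is proved for $\eps\le1-1/d$, and it is shown to be optimal up to $O(\eps d^{-2/3})$. A question of Berta, Lami and Tomamichel is answered in the negative, both classically and for quantum states.
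\end{abstract}

\section{Introduction}
\label{sec:intro}

How much can an information measure change when the underlying distribution is slightly perturbed? The question arises in converse theorems and whenever a distribution is replaced by an estimate (see, e.g., \cite{Stefani}, \cite{Zhang}). For the entropy on an alphabet of $d$ letters, and for total variation distance at most $\eps\le1-1/d$, the answer is
\begin{equation}
h(\eps)+\eps\log(d-1)
\label{eq:fano}
\end{equation}
where $h$ is the binary entropy function \cite{HoYeung}, \cite{Zhang}. The same expression is optimal for the von Neumann entropy \cite{Audenaert} and for the classical conditional entropy \cite{AlhejjiSmith}. For the quantum conditional entropy, a line of work including \cite{AudenaertEtAl}, \cite{BLT}, \cite{Wilde}, \cite{Winter} was recently completed in \cite{BCKLZ}, where the optimal bound was shown to be \eqref{eq:fano} with $d^2$ in place of $d$.

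The corresponding problem for the mutual information has remained open. Let $d$ be the smaller of the two alphabet sizes or dimensions, and let $g(\eps)\triangleq(1+\eps)\log(1+\eps)-\eps\log\eps$. To our knowledge, the best available bounds are
\begin{align}
&\min\bigl\{2g(\eps)+\eps\log d,\;\; 2h(\eps)+2\eps\log(d-1)\bigr\} &&\text{(classical)},
\label{eq:oldc}\\
&\min\bigl\{2g(\eps)+2\eps\log d,\;\; 2h(\eps)+\eps\log\bigl((d-1)(d^2-1)\bigr)\bigr\} &&\text{(quantum)},
\label{eq:oldq}
\end{align}
for $\eps\le 1-1/d$. The first entries are due to Shirokov \cite{Shirokov} (see also \cite{Bluhm}). The second entries are the sums of the optimal bounds for the entropy and the conditional entropy. If one marginal is held fixed, the problem reduces to that of the conditional entropy, so the difficulty lies in letting both marginals vary. Berta, Lami and Tomamichel \cite{BLT} asked whether, for quantum states within trace distance $\eps$,
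\begin{equation}
|I(A;B)_\rho-I(A;B)_\sigma|\stackrel{?}{\le}h(\eps)+\eps\log(d^2-1),
\label{eq:question}
\end{equation}
and they pointed out that the question appeared to be open even classically.

The following terms are used throughout.

\begin{definition}
The {\em total variation distance} between distributions $P$ and $Q$ on a finite set is $\dtv(P,Q)\triangleq\frac12\sum_w|P(w)-Q(w)|$. A {\em maximal coupling} of $P$ and $Q$ is a pair of random variables with these distributions that are equal with the largest possible probability, which is $1-\dtv(P,Q)$.
\end{definition}

\begin{definition}
For a distribution $P$ on $\mathcal X\times\mathcal Y$, let $I(P)$ be its mutual information. For $d\ge2$ and $\eps\in[0,1]$, the {\em modulus of continuity} of the mutual information is
\[
\Delta_d(\eps)\triangleq\sup\bigl\{|I(P)-I(Q)|:\ |\mathcal X|=d,\ |\mathcal Y|<\infty,\ \dtv(P,Q)\le\eps\bigr\}.
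\]
\end{definition}

The standard construction of a maximal coupling is needed in the following form.

\begin{theorem}
\label{thm:coupling}
If $\dtv(P,Q)\le\eps<1$, then there are non-negative measures $U,V,W$, of total masses $1-\eps,\eps,\eps$ respectively, such that
\begin{equation}
P=U+V,\qquad Q=U+W.
\label{eq:split}
\end{equation}
If $P$ and $Q$ are strictly positive, then $U$ can be taken strictly positive.
\end{theorem}
\begin{IEEEproof}
The measure $\min\{P,Q\}$ has mass $1-\dtv(P,Q)\ge1-\eps$. Let $U$ be its multiple of mass $1-\eps$, and let $V=P-U$ and $W=Q-U$.
\end{IEEEproof}

Sason \cite{Sason} refined \eqref{eq:fano} by working with the three components of this construction. He cancelled the common component and solved a non-convex optimization problem for the two residual ones (see \cite{JabbourDatta} for a later sharpening). That strategy is the starting point of this work. The new feature for the mutual information is that the common component governs a tradeoff. The residual $V$ raises the mutual information most on letters that $U$ does not use, whereas $W$ lowers it most by confusing letters that $U$ does use. The best compromise lets $U$ occupy about $\sqrt d$ letters.

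Section~\ref{sec:closed} gives a short proof of a closed-form bound, which also covers the conditional mutual information. Section~\ref{sec:exact} determines $\Delta_d(\eps)$ for all $d$ and $\eps$, and Section~\ref{sec:quantum} treats quantum states. Examples and comparisons appear in Section~\ref{sec:examples}, and Section~\ref{sec:summary} lists the results and the remaining questions. Logarithms are natural, $(x)_+\triangleq\max\{x,0\}$, and $\|\cdot\|$ is the Euclidean norm. In proving upper bounds, we assume that both distributions (or states) are strictly positive. This is no restriction, because mixing both with a small multiple of the uniform one does not increase their distance, and the mutual information is continuous. By symmetry, it also suffices to bound differences without the absolute value.

\section{A Closed-Form Bound on the Mutual Information via Coupling}
\label{sec:closed}

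\begin{theorem}
\label{thm:closed}
Let $P$ and $Q$ be distributions on a finite set $\mathcal X\times\mathcal Y\times\mathcal Z$ with $|\mathcal X|=d\ge2$. If $\dtv(P,Q)\le\eps\le1-1/\sqrt d$, then
\begin{equation}
\bigl|I_P(X;Y|Z)-I_Q(X;Y|Z)\bigr|\le2h(\eps)+2\eps\log(\sqrt d-1).
\label{eq:closed}
\end{equation}
If $d$ is a perfect square, equality is attained for every such $\eps$, with $|\mathcal Y|=d$ and $Z$ constant.
\end{theorem}

\begin{IEEEproof}
Assume that $\eps>0$, and let
\begin{equation}
c\triangleq\frac{\eps\sqrt d}{\sqrt d-1}\in(0,1],\qquad\text{so that}\qquad 1-c+\frac{c}{\sqrt d}=1-\eps .
\label{eq:c}
\end{equation}
Define
\[
F\triangleq\log\frac{P(x|y,z)}{(1-c)\,Q(x|z)+c/d},\qquad
G\triangleq\log\frac{(1-c)\,P(x|y,z)+c\,Q(x|z)}{Q(x|z)} .
\]
The denominator in $F$ is a conditional distribution of $X$ given $Z$, and the numerator in $G$ is one of $X$ given $(Y,Z)$. The non-negativity of the relative entropy therefore gives the standard variational bounds
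\[
I_P(X;Y|Z)\le\sum PF,\qquad I_Q(X;Y|Z)\ge\sum QG .
\]
Clearly $F\le\log(d/c)$ and $G\ge\log c$. By $P(x|y,z)\le1$, the Cauchy--Schwarz inequality and \eqref{eq:c},
\[
e^{G-F}\ge\Bigl(\frac{1-c}{Q(x|z)}+c\Bigr)\Bigl((1-c)\,Q(x|z)+\frac cd\Bigr)\ge(1-\eps)^2 .
\]
Each of these three estimates is applied to one component of \eqref{eq:split}:
\begin{align}
I_P(X;Y|Z)-I_Q(X;Y|Z)&\le\sum U\,(F-G)+\sum VF-\sum WG\nonumber\\
&\le-2(1-\eps)\log(1-\eps)+\eps\log\frac d{c^2}.
\label{eq:three}
\end{align}
Since $d/c^2=(\sqrt d-1)^2/\eps^2$, this is \eqref{eq:closed}.

{\em Attainment}: For an integer $2\le k<d$, let $\mathcal X=\mathcal Y=\{1,\ldots,d\}$ and
\begin{equation}
P(x,y)=\begin{cases}\frac{1-\eps}{k}&x=y\le k\\ \frac{\eps}{d-k}&x=y>k,\end{cases}
\qquad
Q(x,y)=\begin{cases}\frac{1-\eps}{k}&x=y\le k\\ \frac{\eps}{k(k-1)}&x\ne y,\ \ x,y\le k,\end{cases}
\label{eq:pair}
\end{equation}
with all other entries zero. Then $\dtv(P,Q)=\eps$, and
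\[
I(P)=h(\eps)+(1-\eps)\log k+\eps\log(d-k),\qquad I(Q)=\log k-h(\eps)-\eps\log(k-1).
\]
Hence
\begin{equation}
I(P)-I(Q)=2h(\eps)+\eps\log\frac{(d-k)(k-1)}{k},
\label{eq:pairvalue}
\end{equation}
which equals the right-hand side of \eqref{eq:closed} when $k=\sqrt d$.
\end{IEEEproof}

\section{The Exact Bound on the Mutual Information via Coupling}
\label{sec:exact}

When $\sqrt d$ is not an integer, a gap remains between \eqref{eq:closed} and \eqref{eq:pairvalue}. The next theorem closes it. Rounding $\sqrt d$ in \eqref{eq:pair} is optimal up to a threshold $\eps_1$. Beyond this threshold, the extremal pairs have one letter that is shared by $U$ and $V$.

\begin{theorem}
\label{thm:exact}
Let $d\ge2$, let $j\triangleq\lfloor\sqrt d\rfloor$, and let $k$ be the integer nearest to $\sqrt d$. Define
\begin{align*}
\kappa&\triangleq\frac{(d-k)(k-1)}k, &
z_*&\triangleq\min\Bigl\{\frac{d-j^2}{d-j},\ \frac{(j+1)^2-d}{j(j+1)}\Bigr\},\\
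\eps_1&\triangleq1-\max\Bigl\{\frac1k,\frac kd\Bigr\}, &
\eps_2&\triangleq1-\frac{j+(\sqrt d-j)^2}{d}.
\end{align*}
For $0\le z<z_*$, let $s(z)$ be the unique root in $[0,1]$ of
\begin{equation}
\varphi(s,z)\triangleq\bigl(j+s(1-jz)\bigr)^2-s^2z(1-jz)-d+z(d-j),
\label{eq:phi}
\end{equation}
and let $M(z)\triangleq j+(1-jz)\,s(z)$. Then
\begin{equation}
\Delta_d(\eps)=\begin{cases}
2h(\eps)+\eps\log\kappa&\text{if }0<\eps\le\eps_1\\[1mm]
\displaystyle\inf_{0\le z<z_*}\bigl\{2\log M(z)-\eps\log(1-z)\bigr\}&\text{if }\eps_1<\eps<\eps_2\\[2mm]
\log d&\text{if }\eps_2\le\eps\le1 .
\end{cases}
\label{eq:exact}
\end{equation}
In every case, the supremum that defines $\Delta_d(\eps)$ is attained with $|\mathcal Y|=d$.
\end{theorem}

\begin{remark}
By the last assertion and the symmetry of the mutual information, the optimal bound for any two given finite alphabets is $\Delta_d(\eps)$ with $d=\min\{|\mathcal X|,|\mathcal Y|\}$.
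\end{remark}

\begin{remark}
Let $f\triangleq\sqrt d-j$. The inequalities $j(j+f^2)\le d$ and $j+f^2\le j+1$ show that $\eps_1\le\eps_2$. The middle range in \eqref{eq:exact} has length $O(1/d)$, and it is empty for perfect squares. The first range is empty only for $d=2$.
\end{remark}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:exact}]
We first reduce the problem to an optimization over two vectors. Call $(a,b)\in[0,1]^d\times[0,1]^d$ {\em feasible} if $\sum_xa_x\le1$, and for such a pair let
\[
\alpha\triangleq\sum_xa_xb_x\le1,\qquad\beta\triangleq\sqrt{(1-\|a\|^2)(d-\|b\|^2)} .
\]

\begin{lemma}
\label{lem:reduce}
If $\dtv(P,Q)\le\eps$ with $\eps\in(0,1)$, and $P,Q$ are strictly positive, then some feasible pair satisfies
\begin{equation}
I(P)-I(Q)\le2\bigl[h(\eps)+(1-\eps)\log\alpha+\eps\log\beta\bigr].
\label{eq:reduce}
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $p,q,u$ be the $\mathcal X$-marginals of $P,Q,U$, so that
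\begin{equation}
0<u_x\le p_x,\qquad\sum_xu_x=1-\eps .
\label{eq:u}
\end{equation}
For an arbitrary $c\in(0,1]$, let $\gamma_x\triangleq1-c+cq_x$ and
\[
F\triangleq\log P(x|y),\qquad G\triangleq\log\frac{(1-c)P(x|y)+cq_x}{q_x}.
\]
Then $I(P)=H(p)+\sum PF$ and $I(Q)\ge\sum QG$. Moreover, $F\le0$, $G\ge\log c$ and $F-G\le\log(q_x/\gamma_x)$. Splitting the sums as in \eqref{eq:three} gives
\begin{equation}
I(P)-I(Q)\le H(p)+\sum_xu_x\log\frac{q_x}{\gamma_x}-\eps\log c,\qquad\forall\,c\in(0,1].
\label{eq:key}
\end{equation}
The rest of the proof uses only \eqref{eq:u} and \eqref{eq:key}.

The sum $\sum_xu_x/\gamma_x$ is continuous in $c$ and equals $1-\eps$ at $c=0$. If it takes the value 1 somewhere on $(0,1]$, choose such a $c$. Otherwise, choose $c=1$. In both cases,
\[
\sum_x\frac{u_x}{\gamma_x}\le1,\qquad(1-c)\sum_x\frac{u_x}{\gamma_x}=1-c .
\]
Let $a_x\triangleq\sqrt{u_xq_x/\gamma_x}$ and $b_x\triangleq\sqrt{u_x/p_x}$. The first relation and the Cauchy--Schwarz inequality give $\sum_xa_x\le1$, so the pair is feasible. Since $cq_x=\gamma_x-(1-c)$, the second relation gives $c\|a\|^2=c-\eps$, that is,
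\[
\frac1c=\frac{1-\|a\|^2}{\eps}.
\]
The right-hand side of \eqref{eq:key} is therefore equal to
\[
2\sum_xu_x\log\frac{a_xb_x}{u_x}+\sum_x(p_x-u_x)\log\frac1{p_x}+\eps\log\frac{1-\|a\|^2}{\eps}.
\]
By Jensen's inequality, the first term is at most $2(1-\eps)\log\frac{\alpha}{1-\eps}$, and the second is at most $\eps\log\frac{d-\|b\|^2}{\eps}$. This proves \eqref{eq:reduce}.
\end{IEEEproof}

Maximizing the right-hand side of \eqref{eq:reduce} is a non-convex problem. It is solved by finding supporting lines of the set of attainable points $(\alpha,\beta)$. Call $(s,z)$ {\em critical} if
\[
0\le s\le1,\qquad0\le z\le\frac1j,\qquad z<1,\qquad\varphi(s,z)=0,
\]
and for a critical point write $M\triangleq j+s(1-jz)\ge1$.

\begin{lemma}
\label{lem:support}
For every critical point and every feasible pair,
\begin{equation}
\alpha+\beta\sqrt{1-z}\le M .
\label{eq:support}
\end{equation}
\end{lemma}
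\begin{IEEEproof}
Define $t\in[0,1]$ by $t^2=\min\{1,(\|b\|^2-j)_+\}$, and let $\tau\triangleq tz$. We have $\alpha\le\tau+\sum_xa_x(b_x-\tau)_+$. The Cauchy--Schwarz inequality, applied with the unit vector $\bigl(a,\sqrt{1-\|a\|^2}\,\bigr)$, then yields
\[
\alpha+\beta\sqrt{1-z}\le\tau+\sqrt E,\qquad E\triangleq\sum_x(b_x-\tau)_+^2+(1-z)(d-\|b\|^2).
\]
We claim that
\[
E\le E_t\triangleq j(1-tz)^2+(t-tz)^2+(1-z)(d-j-t^2).
\]

{\em Case 1}: $\|b\|^2\le j$. Here $t=\tau=0$, and $E=(1-z)d+z\|b\|^2\le(1-z)d+zj=E_0$.

{\em Case 2}: $j<\|b\|^2<j+1$. The vector $(b_x^2)$ is majorized by $(1,\ldots,1,t^2,0,\ldots,0)$, which has $j$ ones. The function $\theta\mapsto(\sqrt\theta-\tau)_+^2$ is convex, because its derivative $(1-\tau/\sqrt\theta)_+$ is non-decreasing. Hence $E\le E_t$.

{\em Case 3}: $\|b\|^2\ge j+1$. Here $t=1$ and $\tau=z$. Since $(b_x-z)_+\le(1-z)b_x$,
\[
E\le(1-z)d-z(1-z)\|b\|^2\le(1-z)d-z(1-z)(j+1)=E_1 .
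\]

This proves the claim. Expanding the squares gives, for every real $t$, the identity
\begin{equation}
(M-tz)^2-E_t=\varphi(s,z)+z(1-jz)(s-t)^2 .
\label{eq:square}
\end{equation}
The right-hand side is non-negative at a critical point, and $M\ge\tau$. Thus $\sqrt E\le M-\tau$, which proves \eqref{eq:support}.
\end{IEEEproof}

By the concavity of the logarithm,
\[
h(\eps)+(1-\eps)\log\alpha+\eps\log\bigl(\beta\sqrt{1-z}\bigr)\le\log\bigl(\alpha+\beta\sqrt{1-z}\bigr).
\]
Lemmas~\ref{lem:reduce} and~\ref{lem:support} therefore imply that, for every critical point and every $\eps\in(0,1)$,
\begin{equation}
\Delta_d(\eps)\le2\log M-\eps\log(1-z).
\label{eq:line}
\end{equation}

\begin{lemma}
\label{lem:attain}
For every critical point, equality in \eqref{eq:line} is attained with $|\mathcal Y|=d$ at
\begin{equation}
\eps=\eps(s,z)\triangleq\frac{(1-z)(d-j-s^2)}{M(M-sz)} .
\label{eq:epssz}
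\end{equation}
\end{lemma}
\begin{IEEEproof}
This value of $\eps$ is positive. Indeed, $d-j-s^2=0$ would force $d=2$ and $s=1$, in which case $\varphi=2(1-z)^2\ne0$. Let $\tau\triangleq sz$, let $b\triangleq(1,\ldots,1,s,0,\ldots,0)$ with $j$ ones, and let
\[
a_x\triangleq\frac{(b_x-\tau)_+}{M-\tau},\qquad u_x\triangleq\frac{a_xb_x}{M},\qquad L\triangleq\frac{1-z}{M(M-\tau)} .
\]
Since $j(1-\tau)+s-\tau=M-\tau$, the vector $a$ is a probability distribution. From \eqref{eq:square} with $t=s$,
\begin{equation}
1-\|a\|^2=\frac{(1-z)(d-j-s^2)}{(M-\tau)^2}=\frac{\eps M}{M-\tau}.
\label{eq:anorm}
\end{equation}
On the support of $a$ we have $b_x=\tau+(M-\tau)a_x$. Hence $\sum_xu_x=\bigl(\tau+(M-\tau)\|a\|^2\bigr)/M=1-\eps$, and in particular $\eps<1$.

Let $p_x\triangleq u_x$ for $x\le j$, and $p_x\triangleq L$ for $x>j$. Since $u_{j+1}=s^2L$, we have $u_x=b_x^2p_x$ for all $x$. The vector $p-u$ is thus non-negative, with mass $L(d-j-s^2)=\eps$. Let $P$ be supported on the diagonal, with $P(x,x)=p_x$, and let
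\[
Q(x,x)\triangleq u_x,\qquad Q(x,y)\triangleq\frac{\eps\,a_xa_y}{1-\|a\|^2}\quad(x\ne y).
\]
These are probability distributions with $\dtv(P,Q)=\eps$. From $I(P)=H(p)$ and $I(Q)\le D(Q\,\|\,a\times a)$,
\[
I(P)-I(Q)\ge\sum_{x:\,u_x>0}u_x\log\frac{a_x^2}{u_xp_x}+\eps\log\frac{1-\|a\|^2}{\eps L}.
\]
The first ratio equals $a_x^2b_x^2/u_x^2=M^2$. By \eqref{eq:anorm}, the second equals $M^2/(1-z)$. The right-hand side is therefore $2\log M-\eps\log(1-z)$.
\end{IEEEproof}

It remains to locate the critical points. Let $z_0$ and $z_1$ be the first and second terms in the definition of $z_*$. Direct calculation gives
\begin{align*}
\varphi(0,z)&=(d-j)(z-z_0),& z_0-\frac1j&=\frac{(j-1)\bigl(d-j(j+1)\bigr)}{j(d-j)},\\
\varphi(1,z)&=j(j+1)(1-z)(z_1-z),& \frac1j-z_1&=\frac{d-j(j+1)}{j(j+1)} .
\end{align*}
If $d\le j(j+1)$, then $k=j$ and $z_*=z_0$. Otherwise, $k=j+1$ and $z_*=z_1$. In both cases $\varphi(k-j,z_*)=0$. Also, $z_*\le1/j$, with equality only if $d=j(j+1)$. For $0\le z<1/j$ and $s\in[0,1]$,
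\[
\frac{\partial\varphi}{\partial s}=2(1-jz)\bigl(j+s(1-jz)-sz\bigr)>0 .
\]
Hence, for $z\in[0,z_*]$ with $z<1/j$, the root $s(z)$ exists, is unique and is continuous in $z$. The three ranges in \eqref{eq:exact} can now be treated.

{\em The range $\eps\ge\eps_2$}: At the critical point $(\sqrt d-j,0)$, we have $M=\sqrt d$ and $\eps(s,z)=\eps_2$. Lemma~\ref{lem:attain} gives $\Delta_d(\eps_2)=\log d$. Since $0\le I\le\log d$, the same value holds for all larger $\eps$.

{\em The range $0<\eps\le\eps_1$}: Here $d\ge3$, so $2\le k<d$ and $z_*<1$, and the point $(k-j,z_*)$ is critical. If $k=j$, then $M=k$ and $1-z_*=\frac{k(k-1)}{d-k}$ at this point. If $k=j+1$, then $M=\frac dk$ and $1-z_*=\frac{d-k}{k(k-1)}$. In both cases,
\begin{equation}
\eps(k-j,z_*)=\eps_1,\qquad M=\frac1{1-\eps_1},\qquad(1-z_*)\,\kappa=(M-1)^2 .
\label{eq:endpoint}
\end{equation}
Lemma~\ref{lem:support} thus states that $\alpha+\lambda\beta/\sqrt\kappa\le1+\lambda$ for $\lambda=\eps_1/(1-\eps_1)$. This inequality also holds for $\lambda=0$, and hence for the intermediate value $\lambda=\eps/(1-\eps)$. It follows that $(1-\eps)\alpha+\eps\beta/\sqrt\kappa\le1$, so
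\[
(1-\eps)\log\alpha+\eps\log\beta\le\eps\log\sqrt\kappa .
\]
Lemma~\ref{lem:reduce} now gives $\Delta_d(\eps)\le2h(\eps)+\eps\log\kappa$. By \eqref{eq:pairvalue}, the pair in \eqref{eq:pair} attains this value.

{\em The range $\eps_1<\eps<\eps_2$}: The upper bound is \eqref{eq:line}. For the lower bound, follow the path $z\mapsto(s(z),z)$, along which $\eps(s,z)$ is continuous and starts at $\eps_2$.
\begin{enumerate}
\item If $d\ne j(j+1)$, the path ends at $(k-j,z_*)$, where $\eps(s,z)=\eps_1$ by \eqref{eq:endpoint}.
\item If $d=2$, then $M\ge1$ and $M-sz\ge1-s$ imply that $\eps(s,z)\le2(1-z)$. This tends to $\eps_1=0$ as $z\to z_*=1$.
\item If $d=j(j+1)$ with $j\ge2$, then $\varphi=(1-jz)\bigl[2js+s^2(1-(j+1)z)-j\bigr]$. For $0\le z\le1/j$, the bracket is strictly increasing in $s\in[0,1]$ and changes sign. The path therefore extends continuously to $z_*=1/j$. Every point $(s,1/j)$ is critical, so the path can be continued along this line to $(0,1/j)$, where $\eps(s,z)=\eps_1$. On the added segment, $M=j=\lim_{z\uparrow z_*}M(z)$.
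\end{enumerate}
In each case, the intermediate value theorem provides a point of the path with $\eps(s,z)=\eps$. By Lemma~\ref{lem:attain}, $\Delta_d(\eps)$ is attained, and it equals either one of the terms of the infimum in \eqref{eq:exact} or a limit of such terms. This completes the proof of Theorem~\ref{thm:exact}.
\end{IEEEproof}

\section{Bounds on the Mutual Information of Quantum States}
\label{sec:quantum}

Let $A$ and $B$ be finite-dimensional systems with $\dim A=d\ge2$. For a state $\rho$ on $AB$, let $I(\rho)\triangleq D(\rho\,\|\,\rho_A\otimes\rho_B)$, where $D$ is the quantum relative entropy. Let $\Delta^{\mathrm q}_d(\eps)$ be the supremum of $|I(\rho)-I(\sigma)|$ over all $B$ and all states with $\frac12\|\rho-\sigma\|_1\le\eps$. A system is called {\em classical} if both states are block diagonal with respect to one fixed orthonormal basis of that system. Recall that $I(\rho)\le2H(\rho_A)$, where $H$ is the von Neumann entropy, and that $I(\rho)\le\log d$ if either system is classical. In the latter case, $I(\rho)$ is the Holevo quantity of an ensemble.

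\begin{theorem}
\label{thm:holevo}
Let $\frac12\|\rho-\sigma\|_1\le\eps\le1$.
\begin{enumerate}
\item If $A$ is classical, then $|I(\rho)-I(\sigma)|\le\Delta_d(\eps)$. This is optimal for all $d$ and $\eps$.
\item If $B$ is classical and $\eps\le1-1/\sqrt d$, then $|I(\rho)-I(\sigma)|\le2h(\eps)+2\eps\log(\sqrt d-1)$. This is optimal when $d$ is a perfect square.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{thm:quantum}
For $0\le\eps\le1-1/d$,
\begin{equation}
\Delta^{\mathrm q}_d(\eps)\le2h(\eps)+2\eps\log(d-1).
\label{eq:qupper}
\end{equation}
For $d\ge3$, let $K_d\triangleq\max_{k\in\{2,\ldots,d-1\}}(d-k)^2(1-k^{-2})$. Then $\Delta^{\mathrm q}_d(\eps)\ge2h(\eps)+\eps\log K_d$ for all $\eps\in[0,1]$, and for fixed $d$,
\begin{equation}
\Delta^{\mathrm q}_d(\eps)=2h(\eps)+\eps\log K_d+o(\eps)\qquad(\eps\to0).
\label{eq:qasymp}
\end{equation}
\end{theorem}

\begin{remark}
The bound \eqref{eq:qupper} is strictly smaller than \eqref{eq:oldq} for every $d\ge2$ and $0<\eps\le1-1/d$. The choice $k=\lceil d^{1/3}\rceil$ shows that $\log\bigl((d-1)^2/K_d\bigr)=O(d^{-2/3})$. Hence, for $d\ge3$, \eqref{eq:qupper} exceeds the true modulus by $O(\eps d^{-2/3})$, uniformly in $\eps$.
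\end{remark}

Two close quantum states need not have a common component as in \eqref{eq:split}. We therefore split their difference into its positive and negative parts, and test both against a single bounded operator. This operator is the logarithm of a mixture of $\rho$ with a product reference, minus the logarithm of the reference. That device is taken from the proof for the conditional entropy in \cite{BCKLZ}, where the reference is maximally mixed on $A$. Here the reference is adapted to the marginal $\sigma_A$ of the other state.

We use the operator monotonicity and operator concavity of the logarithm, the data-processing inequality, and Lieb's triple-matrix inequality \cite{Lieb}. The last of these states that, for positive definite $X,Y,Z$,
\begin{equation}
\Tr e^{\log X-\log Y+\log Z}\le\int_0^\infty\Tr\bigl[X(Y+t\id)^{-1}Z(Y+t\id)^{-1}\bigr]\,dt .
\label{eq:lieb}
\end{equation}
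It is applied much as in the proof of strong subadditivity \cite{LiebRuskai}.

\begin{lemma}
\label{lem:operator}
Let $\rho,\sigma>0$ be states with $\frac12\|\rho-\sigma\|_1\le\eps$, and let $q\triangleq\sigma_A$. Let $r>0$ be a state on $A$ that commutes with $q$, and let $\omega\triangleq r\otimes\rho_B$. Suppose that an operator $T$ and numbers $0<c\le C$ satisfy
\begin{equation}
c\,\omega\le T\le C\omega,\qquad\Tr_A\bigl[(qr^{-1}\otimes\id)\,T\bigr]\le\rho_B .
\label{eq:Tcond}
\end{equation}
Then $\Tr\rho\,(\log T-\log\omega)\le I(\sigma)+\eps\log(C/c)$.
\end{lemma}
\begin{IEEEproof}
The spectrum of $G\triangleq\log T-\log\omega$ lies in $[\log c,\log C]$. The positive and negative parts of $\rho-\sigma$ have equal traces, which are at most $\eps$. Hence $\Tr(\rho-\sigma)G\le\eps\log(C/c)$, and it suffices to show that $\Tr\sigma G\le I(\sigma)$. Let
\[
\Lambda\triangleq\log T-\log(\id\otimes\rho_B)+\log(qr^{-1}\otimes\sigma_B).
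\]
By the non-negativity of the relative entropy, $I(\sigma)-\Tr\sigma G=\Tr\sigma(\log\sigma-\Lambda)\ge-\log\Tr e^\Lambda$. Let $\Xi\triangleq\int_0^\infty(\rho_B+t\id)^{-1}\sigma_B(\rho_B+t\id)^{-1}dt\ge0$. By \eqref{eq:lieb} and \eqref{eq:Tcond},
\[
\Tr e^\Lambda\le\Tr\bigl[T\,(qr^{-1}\otimes\Xi)\bigr]\le\Tr\rho_B\Xi=\Tr\sigma_B=1 ,
\]
which proves the lemma.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:holevo}]
The optimality claims follow from Theorems~\ref{thm:closed} and~\ref{thm:exact}, since distributions are diagonal states.

{\em Part 1}: As $\Delta_d$ is non-decreasing, we may assume that $\rho,\sigma>0$ are at distance exactly $\eps\in(0,1)$. Let $\rho_x,\sigma_x$ be their blocks, with traces $p_x,q_x$. Let $V_x$ and $W_x$ be the positive and negative parts of $\rho_x-\sigma_x$, and let $\Pi_x$ be the projection on the support of $V_x$. The numbers
\[
u_x\triangleq p_x-\Tr V_x=\Tr\rho_x(\id-\Pi_x)+\Tr\sigma_x\Pi_x
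\]
satisfy \eqref{eq:u}. For $c\in(0,1]$, let $\gamma_x\triangleq1-c+cq_x$ and
\[
T_x\triangleq(1-c)\rho_x+cq_x\rho_B,\qquad G_x\triangleq\log T_x-\log(q_x\rho_B).
\]
Since $\rho_x\le\rho_B$, we have $cq_x\rho_B\le T_x\le\gamma_x\rho_B$ and $T_x\ge\gamma_x\rho_x$. Thus the spectrum of $G_x$ lies in $[\log c,\log(\gamma_x/q_x)]$, and
\[
\sum_x\Tr\rho_xG_x\ge I(\rho)-H(p)+\sum_xp_x\log\frac{\gamma_x}{q_x}.
\]
The state $T\triangleq\bigoplus_xT_x$ has $B$-marginal $\rho_B$, so data processing gives
\[
I(\sigma)-\sum_x\Tr\sigma_xG_x=D(\sigma\|T)-D(\sigma_B\|\rho_B)\ge0 .
\]
Substituting $\sigma_x=\rho_x-V_x+W_x$ yields
\[
I(\sigma)\ge I(\rho)-H(p)+\sum_xu_x\log\frac{\gamma_x}{q_x}+\eps\log c ,
\]
which is \eqref{eq:key}. The upper bounds in Theorem~\ref{thm:exact} were derived from \eqref{eq:u}, \eqref{eq:key} and $0\le I\le\log d$ alone, so they hold here as well.

{\em Part 2}: The endpoint values of $\eps$ are trivial, so the number $c$ in \eqref{eq:c} may be assumed to lie in $(0,1)$. Write $\rho=\sum_yw_y\,\rho_y\otimes|y\rangle\langle y|$, where the $\rho_y$ are states. With $q=\sigma_A$, let
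\[
r\triangleq(1-c)q+\frac cd\,\id,\qquad n_y\triangleq\Tr\rho_yr^{-1}\le\frac dc,\qquad\lambda_y\triangleq\Bigl((1-\eps)^2-\frac c{n_y}\Bigr)_+ ,
\]
and let $T\triangleq\sum_yw_y(\lambda_y\rho_y+cr)\otimes|y\rangle\langle y|$. The operator $r^{-1/2}\rho_yr^{-1/2}$ is positive with trace $n_y$, so $\rho_y\le n_yr$. Together with $c\le1\le(1-\eps)\sqrt d$, this gives
\[
T\ge(1-\eps)^2\rho,\qquad c\,\omega\le T\le C\omega\quad\text{with}\quad C\triangleq\frac{(1-\eps)^2d}{c} .
\]
Next, $\Tr\rho_yqr^{-1}=(1-cn_y/d)/(1-c)$. By the arithmetic-geometric mean inequality and \eqref{eq:c},
\[
\Bigl((1-\eps)^2-\frac c{n_y}\Bigr)\Bigl(1-\frac{cn_y}d\Bigr)\le\Bigl(1-\eps-\frac c{\sqrt d}\Bigr)^2=(1-c)^2 .
\]
Hence $\lambda_y\Tr\rho_yqr^{-1}+c\le1$ for every $y$, which is the second condition in \eqref{eq:Tcond}. Since $D(\rho\|\omega)\ge I(\rho)$, Lemma~\ref{lem:operator} gives
\[
I(\rho)+2\log(1-\eps)\le I(\sigma)+\eps\log\frac{(1-\eps)^2d}{c^2}.
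\]
This is the same bound as in \eqref{eq:three}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:quantum}]
Let $\rho,\sigma,q,r,\omega$ be as in Lemma~\ref{lem:operator}, with $\eps\in(0,1)$. Suppose that
\[
r\ge(1-\eps)q,\qquad N\ge\Tr r^{-1},\qquad0<c<1,
\]
and let $\lambda\triangleq(1-c)(1-\eps)$. Both upper bounds will follow from the inequality
\begin{equation}
\log\bigl(\lambda e^{I(\rho)}+c\bigr)\le I(\sigma)+\eps\log\Bigl(1+\frac{\lambda N}c\Bigr).
\label{eq:master}
\end{equation}

To prove it, we first show that $\rho\le N\omega$. Let $\{e_x\}$ be an orthonormal eigenbasis of $r$, with eigenvalues $r_x$. For vectors $\psi=\sum_xe_x\otimes\psi_x$ and $\xi=\sum_xe_x\otimes\xi_x$, the Cauchy--Schwarz inequality gives
\[
|\langle\xi,\psi\rangle|^2\le N\sum_xr_x|\langle\xi_x,\psi_x\rangle|^2\le N\bigl\langle\xi,\bigl(r\otimes\Tr_A|\psi\rangle\langle\psi|\bigr)\xi\bigr\rangle .
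\]
Summing over a spectral decomposition of $\rho$ proves the claim. In particular,
\begin{equation}
I(\rho)\le D(\rho\|\omega)\le\log N .
\label{eq:logN}
\end{equation}
The operator $T\triangleq\lambda\rho+c\,\omega$ satisfies the first condition in \eqref{eq:Tcond} with $C=\lambda N+c$. It satisfies the second because $\lambda qr^{-1}\le(1-c)\id$. By operator concavity, for every $\theta\in(0,1)$,
\[
\log T\ge\theta\log\frac{\lambda\rho}\theta+(1-\theta)\log\frac{c\,\omega}{1-\theta},
\]
and hence
\[
\Tr\rho\,(\log T-\log\omega)\ge h(\theta)+\theta\bigl(\log\lambda+I(\rho)\bigr)+(1-\theta)\log c .
\]
The maximum of the right-hand side over $\theta$ is $\log(\lambda e^{I(\rho)}+c)$. Thus \eqref{eq:master} follows from Lemma~\ref{lem:operator}.

{\em The bound \eqref{eq:qupper}}: The endpoints are trivial, so let $0<\eps<1-1/d$. Choose
\[
r=(1-\eps)q+\frac{\eps\,(\id-q)}{d-1},\qquad N=\frac1{1-\eps}+\frac{(d-1)^2}\eps,\qquad c=\frac{\eps^2N}{(d-1)^2}.
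\]
The quantity $\Tr r^{-1}$ is convex in the eigenvalues of $q$, and it equals $N$ when $q$ is pure. Hence $\Tr r^{-1}\le N$. Furthermore, $c=\eps+\frac{\eps^2}{(1-\eps)(d-1)^2}<1$, and $\lambda+c/N=(1-\eps)^2$. By \eqref{eq:logN}, the left-hand side of \eqref{eq:master} is at least $I(\rho)+\log(\lambda+c/N)$. Therefore
\[
I(\rho)-I(\sigma)\le-2\log(1-\eps)+\eps\log\frac{(1-\eps)^2(d-1)^2}{\eps^2}=2h(\eps)+2\eps\log(d-1).
\]

{\em The lower bound}: Let $\dim B=d$ and $2\le k<d$. Let $\Phi$ and $\Phi'$ be maximally entangled states on the first $k$ and on the last $d-k$ basis vectors of the two systems, respectively. Let $\Pi$ be the projection of rank $k^2$ on the product of the spans of the first $k$ basis vectors. The states
\[
\rho=(1-\eps)\Phi+\eps\Phi',\qquad\sigma=(1-\eps)\Phi+\frac{\eps\,(\Pi-\Phi)}{k^2-1}
\]
are at trace distance $\eps$, and
\[
I(\rho)=h(\eps)+2(1-\eps)\log k+2\eps\log(d-k),\qquad I(\sigma)=2\log k-h(\eps)-\eps\log(k^2-1).
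\]
For the best $k$, the difference is $2h(\eps)+\eps\log K_d$.

{\em The expansion \eqref{eq:qasymp}}: Take a sequence $\eps\to0$ along which $\bigl(\Delta^{\mathrm q}_d(\eps)-2h(\eps)\bigr)/\eps$ tends to its upper limit. For each term, choose states $\rho,\sigma>0$ within distance $\eps$ such that
\[
\delta\triangleq I(\rho)-I(\sigma)\ge\Delta^{\mathrm q}_d(\eps)-\eps^2 .
\]
The system $B$ may vary along the sequence. After passing to a subsequence, the decreasingly ordered eigenvalues of $q=\sigma_A$ converge to a vector with exactly $k$ non-zero entries, where $1\le k\le d$. If $k=d$, let $r=q$. Otherwise, let $r=(1-\eps)q+\eps\pi$, where $\pi$ is the maximally mixed state on the last $d-k$ eigenvectors of $q$. In both cases,
\[
\eps\Tr r^{-1}\le(d-k)^2+o(1),\qquad I(\sigma)\le2H(q)\le2\log k+o(1).
\]
Fix $\nu>(d-k)^2$ and $\eta>1-k^{-2}$. For small $\eps$, \eqref{eq:master} applies with $N=\nu/\eps$ and $c=\eps/\eta$. It gives
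\[
\lambda e^\delta\le\Bigl(1+\frac{\lambda N}c\Bigr)^\eps-c\,e^{-I(\sigma)}\le1+\eps\log\frac{\nu\eta}{\eps^2}-\frac\eps{\eta k^2}+o(\eps).
\]
We have $-\log\lambda=\eps+\eps/\eta+o(\eps)$ and $h(\eps)=\eps\log(1/\eps)+\eps+o(\eps)$. Taking logarithms therefore yields
\[
\delta\le\eps\log\frac{\nu\eta}{\eps^2}+\eps+\frac{(1-k^{-2})\,\eps}{\eta}+o(\eps)\le2h(\eps)+\eps\log(\nu\eta)+o(\eps).
\]
The upper limit is thus at most $\log(\nu\eta)$. The product $\nu\eta$ can be taken arbitrarily close to $(d-k)^2(1-k^{-2})$, which is at most $K_d$. Together with the lower bound, this proves \eqref{eq:qasymp}.
\end{IEEEproof}

\section{Examples}
\label{sec:examples}

The new bounds are evaluated below for small alphabets, and they are compared with \eqref{eq:oldc} and \eqref{eq:question}.

\begin{example}[Three and four letters]
For $d=4$, Theorem~\ref{thm:exact} gives $\Delta_4(\eps)=2h(\eps)$ for $\eps\le\frac12$. At $\eps=0.1$ this equals $0.650$ nats, whereas the two entries of \eqref{eq:oldc} equal $0.809$ and $0.870$ nats. For $d=3$, we have $\Delta_3(\eps)=2h(\eps)-\eps\log2$ for $\eps\le\frac13$, and the value $\log3$ is attained at $\eps_2=\frac23(\sqrt3-1)\approx0.488$.
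\end{example}

\begin{example}[Binary alphabet]
Let $d=2$, and substitute $z=1-\mu^2$. The root of \eqref{eq:phi} is $s=1/(1+\sqrt2\,\mu)$. Hence, for $0<\eps<\sqrt2-1$,
\[
\Delta_2(\eps)=2\inf_{0<\mu\le1}\Bigl\{\log\Bigl(1+\frac{\mu^2}{1+\sqrt2\,\mu}\Bigr)-\eps\log\mu\Bigr\},
\]
and $\Delta_2(\eps)=\log2$ for $\eps\ge\sqrt2-1$. The choice $\mu^2=\eps/2$ gives $\Delta_2(\eps)\le\eps\log(2e/\eps)$. For every $d\ge3$, in contrast, $\Delta_d(\eps)\sim2\eps\log(1/\eps)$ as $\eps\to0$.
\end{example}

\begin{example}[The question in \eqref{eq:question}]
Let $d\ge3$. By \eqref{eq:pairvalue}, no bound of the form $h(\eps)+C_d\,\eps$ holds for small $\eps$, even for classical distributions. By Theorems~\ref{thm:exact} and~\ref{thm:quantum}, the ratio of either modulus to the right-hand side of \eqref{eq:question} tends to 2 as $\eps\to0$.

Inequality \eqref{eq:question} also fails for $d=2$. The pure states $(|00\rangle+|11\rangle)/\sqrt2$ and $|00\rangle$ are at trace distance $1/\sqrt2$, and their mutual informations differ by $\log4$. However, $h(\eps)+\eps\log3<\log4$ for every $\eps\ne\frac34$.
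\end{example}

\section{Summary and Outlook}
\label{sec:summary}

A maximal coupling writes two nearby distributions in terms of a common component and two residual ones. Estimating the three components separately reduces the continuity problem for the mutual information to an optimization over two vectors, which is solved by the identity \eqref{eq:square}. The following results were obtained:
\begin{enumerate}
\item The modulus of continuity of the classical mutual information is determined for all finite alphabets and all distances (Theorem~\ref{thm:exact}). It is also the modulus of the Holevo quantity of ensembles of $d$ states (Theorem~\ref{thm:holevo}).
\item The bound $2h(\eps)+2\eps\log(\sqrt d-1)$ holds for the classical conditional mutual information and for the Holevo quantity in dimension $d$. It is optimal when $d$ is a perfect square (Theorems~\ref{thm:closed} and~\ref{thm:holevo}).
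\item For general quantum states, the previous bounds are improved in every dimension. For $d\ge3$, the modulus is determined up to $O(\eps d^{-2/3})$ throughout $\eps\le1-1/d$, and up to $o(\eps)$ as $\eps\to0$ (Theorem~\ref{thm:quantum}).
\end{enumerate}

An exact formula for $\Delta^{\mathrm q}_d(\eps)$ is not obtained here, nor are the exact moduli in the second item when $d$ is not a perfect square. It is also natural to ask whether \eqref{eq:qupper} holds for the quantum conditional mutual information. The proof of Lemma~\ref{lem:operator} does not carry over directly, because the reference operators then act on overlapping systems and need not commute.

\begin{thebibliography}{99}

\bibitem{AlhejjiSmith}
M.~A. Alhejji and G. Smith, ``A tight uniform continuity bound for equivocation,'' in {\em Proc. IEEE Int. Symp. Information Theory}, 2020. arXiv:1909.00787.

\bibitem{Audenaert}
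K.~M.~R. Audenaert, ``A sharp continuity estimate for the von Neumann entropy,'' {\em J. Phys. A}, vol.~40, pp.~8127--8136, 2007.

\bibitem{AudenaertEtAl}
K. Audenaert, B. Bergh, N. Datta, M.~G. Jabbour, \'A. Capel and P. Gondolf, ``Continuity bounds for quantum entropies arising from a fundamental entropic inequality,'' arXiv:2408.15306.

\bibitem{BCKLZ}
M. Berta, P. Costa Rico, G. Kossmann, L. Lami and J.~A. Zeiss, ``Sharp continuity of quantum conditional entropy,'' arXiv:2607.24687, 2026.

\bibitem{BLT}
M. Berta, L. Lami and M. Tomamichel, ``Continuity of entropies via integral representations,'' {\em IEEE Trans. Inf. Theory}, 2025. arXiv:2408.15226.

\bibitem{Bluhm}
A. Bluhm, \'A. Capel, P. Gondolf and A. P\'erez-Hern\'andez, ``Continuity of quantum entropic quantities via almost convexity,'' arXiv:2208.00922.

\bibitem{HoYeung}
S.-W. Ho and R.~W. Yeung, ``The interplay between entropy and variational distance,'' {\em IEEE Trans. Inf. Theory}, vol.~56, pp.~5906--5929, 2010.

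\bibitem{JabbourDatta}
M.~G. Jabbour and N. Datta, ``Tightening continuity bounds for entropies and bounds on quantum capacities,'' arXiv:2310.17329.

\bibitem{Lieb}
E.~H. Lieb, ``Convex trace functions and the Wigner--Yanase--Dyson conjecture,'' {\em Adv. Math.}, vol.~11, pp.~267--288, 1973.

\bibitem{LiebRuskai}
E.~H. Lieb and M.~B. Ruskai, ``Proof of the strong subadditivity of quantum-mechanical entropy,'' {\em J. Math. Phys.}, vol.~14, pp.~1938--1941, 1973.

\bibitem{Sason}
I. Sason, ``Entropy bounds for discrete random variables via maximal coupling,'' {\em IEEE Trans. Inf. Theory}, vol.~59, pp.~7118--7131, 2013. arXiv:1209.5259.

\bibitem{Shirokov}
M.~E. Shirokov, ``Tight continuity bounds for the quantum conditional mutual information, for the Holevo quantity and for capacities of quantum channels,'' arXiv:1512.09047; {\em J. Math. Phys.}, vol.~58, 102202, 2017.

\bibitem{Stefani}
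A.~G. Stefani, J.~B. Huber, C. Jardin and H. Sticht, ``Confidence intervals for the mutual information,'' arXiv:1301.5942.

\bibitem{Wilde}
M.~M. Wilde, ``Optimal uniform continuity bound for conditional entropy of classical--quantum states,'' {\em Quantum Inf. Process.}, vol.~19, art.~61, 2020.

\bibitem{Winter}
A. Winter, ``Tight uniform continuity bounds for quantum entropies: conditional entropy, relative entropy distance and energy constraints,'' {\em Commun. Math. Phys.}, vol.~347, pp.~291--313, 2016.

\bibitem{Zhang}
Z. Zhang, ``Estimating mutual information via Kolmogorov distance,'' {\em IEEE Trans. Inf. Theory}, vol.~53, pp.~3280--3282, 2007.

\end{thebibliography}

\end{document}
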